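\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
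\newcommand{\bV}{\mathbf{V}}
\newcommand{\df}{\mathrm{def}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Lie groups definable in a given o-minimal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For each o-minimal expansion $\M$ of the real field, we determine the Lie groups that are Lie isomorphic to a group definable in $\M$. This includes the case of Nash groups, and shows that a Lie group with a definable copy has one in a least structure. We also determine the Lie groups with finitely many components that are elementarily equivalent, as pure groups, to a group definable in an arbitrary o-minimal structure, or to a semialgebraic group.
\end{abstract}

\maketitle

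\section{Introduction and preliminaries}

By a theorem of Pillay \cite{Pi88}, a group definable in an o-minimal expansion of the real field carries a canonical Lie group structure. Conversano, Onshuus and Post \cite{COP} determined which Lie groups arise in this way when the expansion is allowed to vary, and showed that $\R_{\exp}$ always suffices. In this paper we solve the problem for each expansion separately. We then drop the requirement that the isomorphism be continuous, and even that there be an isomorphism.

\medskip

The solvable case of the problem was settled in \cite{COS}: a connected solvable Lie group has a definable copy exactly when it is triangular-by-compact. Groups whose Levi subgroups have finite center were treated in \cite{OP}, and the general case in \cite{COP}, with the help of the work of Hrushovski, Peterzil and Pillay \cite{HPP} on central extensions. Onshuus \cite{On} later determined when a Lie isomorphism between definable groups can be added to the structure without losing o-minimality.

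\medskip

Less was known about structures that do not define the exponential function. Definable matrix groups were described by Peterzil, Pillay and Starchenko \cite{PPS}, and almost linear Nash groups by Sun \cite{Sun}. Semialgebraic copies were found for definable nilpotent groups in \cite{Co}, and for definable central extensions of semisimple groups in \cite{COP}, where it is suggested that a nilpotent-by-compact radical should be enough. As for Lie groups viewed as pure groups, Conversano and Mamino \cite{CM} showed that a connected one can interpret $(\R,+,\cdot,\Z)$.

\medskip

Our results are the following.
\begin{itemize}
\item Theorem \ref{main} lists the Lie groups with a copy definable in a given structure $\M$. All that matters about $\M$ is whether it defines $\exp$, and which power functions it defines.
\item Corollary \ref{least} attaches to each group with a definable copy the least structure containing one, and characterizes the Lie groups underlying Nash groups.
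\item Theorem \ref{pure} characterizes the Lie groups with finitely many components that have the first order theory of a group definable in any o-minimal structure, or in a real closed field.
\end{itemize}

\medskip

The proofs go as follows. In Section \ref{matrix} we decide when a solvable matrix group is definable. In Section \ref{center} we give a definable model of the center, compatible with the action of the component group. In Section \ref{general} we present the whole group as a definable quotient of a semidirect product. This is the strategy of \cite{OP, COP}, but our factors come from a Mostow decomposition of the adjoint group, which is what allows us to stay inside $\M$. In Section \ref{abstract} we recover the eigenvalues of the adjoint representation from the pure group, and read the conditions off them.

\subsection{Notation}

Lie groups are real and second countable. Connected Lie subgroups need not be closed, and carry their own Lie topology. For a Lie group $G$ we write $G^0$ for the identity component, $Z=\mathcal Z(G^0)$ for \emph{its} center, and $R$ for the solvable radical. The Lie algebras of $G$, $Z$, $R$ are $\fg$, $\fz$, $\fr$, and $\Ad$ is the adjoint representation of $G$ on $\fg$.

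Definability is with parameters, and $\M$ is always an o-minimal expansion of the real field. An \emph{$\M$-definable copy} of $G$ is an $\M$-definable group Lie isomorphic to $G$. The \emph{field of exponents} $\Lambda(\M)$ consists of the $\lambda\in\R$ such that $x\mapsto x^\lambda$ is definable on $\R_{>0}$. For a subfield $\Lambda$ of $\R$, let $\R^\Lambda$ be the real field expanded by the powers with exponents in $\Lambda$. It does not define $\exp$, and its field of exponents is $\Lambda$ \cite{Mi}.

The \emph{hull} of a connected Lie subgroup $A$ of $\GL_d(\R)$ is the Euclidean identity component of its Zariski closure in $\GL_d(\R)$. If $A$ is solvable, the hull has the form
\[
\bA=(\bT\times\bD)\ltimes\bU,
\]
where $\bT$ is a compact torus, $\bD$ is diagonalizable with positive eigenvalues, and $\bU$ is the group of unipotent elements. All three are connected and semialgebraic, and $\bD\bU$ is the set of elements with positive eigenvalues. Let $\lambda_1,\dots,\lambda_d\colon\Lie(A)\to\C$ be the diagonal entries in a triangular form over $\C$, and set
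\[
W(A)=\{(\re\lambda_1(X),\dots,\re\lambda_d(X)) : X\in\Lie(A)\}\subseteq\R^d .
\]
Let $\Lambda(A)$ be the smallest subfield of $\R$ over which this subspace has a basis. When a Lie group $G$ is given, $\bT,\bD,\bU$ refer to $A=\Ad(R)$, and we put $\Lambda_G=\Lambda(\Ad(R))$.

\medskip

\begin{fact}\label{omin}
The following hold in any o-minimal structure.
\begin{enumerate}
\item Sets interpretable in a definable group are in definable bijection with definable sets \cite[Theorem 7.2]{Ed}.
\item A definable abelian group has a divisible subgroup of finite index \cite{Pi88,Str}. Definable quotients of torsion-free definable groups are torsion-free \cite[Corollary 2.3]{PeSt05}.
\item A definably connected solvable group has a normal definable torsion-free subgroup with abelian quotient \cite{Ed,CP}; see \cite[\S3]{survey}.
\item A definable algebraically closed field is $F(\sqrt{-1})$ for a definable one-dimensional real closed subfield $F$ \cite[Theorem 4.1]{PS}.
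\end{enumerate}
In an o-minimal expansion of a real closed field $F$, the radical and the adjoint representation of a definable group are definable, and every definable real closed field is definably isomorphic to $F$ \cite{OPP,PPS}.
\end{fact}

\begin{fact}[{\cite[\S3]{COS}}]\label{triangular}
Let $\fn$ be a solvable real Lie algebra in which every $\ad X$ has real eigenvalues. There is a group law $*$ on $\fn$, definable in $\R_{\exp}$, for which $\fn$ is the simply connected group with Lie algebra $\fn$ and the exponential map is the identity. If $\fn$ is nilpotent, $*$ is the Campbell--Hausdorff polynomial.
\end{fact}

\begin{fact}\label{lie}
\begin{enumerate}
\item A connected matrix group and its hull have the same commutator subgroup \cite[7.9]{Bo}. In particular, connected semisimple matrix groups are semialgebraic.
\item A real linear algebraic group is the semidirect product of its unipotent radical and a completely reducible algebraic subgroup, which can be chosen to contain any given compact subgroup \cite{Mo}.
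\item A Lie group with finitely many components has a compact subgroup meeting every component, and for some $k$ each element of its identity component is a product of $k$ exponentials \cite[XV.3.1]{Ho}.
\end{enumerate}
\end{fact}

We can now state the main theorem.

\begin{theo}\label{main}
A Lie group $G$ has an $\M$-definable copy if and only if
\begin{enumerate}
\item $G$ and $Z$ have finitely many connected components,
\item $[R,R]$ is closed and torsion-free,
\item $\bT\subseteq\Ad(R)$, and
\item either $\M$ defines $\exp$, or $\bU\subseteq\Ad(R)$ and $\Lambda_G\subseteq\Lambda(\M)$.
\end{enumerate}
Conditions (3) and (4) together say that the matrix group $\Ad(R)$ is $\M$-definable.
\end{theo}

\begin{cor}\label{least}
Suppose $G$ satisfies (1)--(3). Let $\M_G$ be $\R^{\Lambda_G}$ if $\bU\subseteq\Ad(R)$, and $\R_{\exp}$ otherwise. Then $G$ has an $\M$-definable copy if and only if $\M_G$ is a reduct of $\M$.

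A Lie group has a semialgebraic copy, that is, it is Lie isomorphic to a Nash group, if and only if it satisfies (1) and (2) and $\ad\fr$ is an algebraic subalgebra of $\mathfrak{gl}(\fg)$.
\end{cor}

\begin{proof}
The first part restates (4). For the second, $\Ad(R)$ is semialgebraic exactly when it equals its hull.
\end{proof}

For instance, every group definable in $\R_{\mathrm{an}}$ has a semialgebraic copy. If $R$ is a semidirect product of a connected nilpotent normal subgroup and a compact group, then $\Ad(R)$ is semialgebraic, which confirms the suggestion from \cite{COP} recalled above.

\begin{theo}\label{pure}
For a Lie group $G$ with finitely many connected components, the following are equivalent:
\begin{enumerate}
\item[(a)] $G$ is elementarily equivalent, in the language of groups, to a group definable in some o-minimal structure;
\item[(b)] $G$ is abstractly isomorphic to a group definable in $\R_{\exp}$;
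\item[(c)] $Z$ has finitely many components, $[R,R]$ is torsion-free, and $\bT\subseteq\Ad(R)$.
\end{enumerate}
So are the following:
\begin{enumerate}
\item[(a$'$)] $G$ is elementarily equivalent to a semialgebraic group over some real closed field;
\item[(b$'$)] $G$ is abstractly isomorphic to a real semialgebraic group;
\item[(c$'$)] $Z$ has finitely many components, $[R,R]$ is torsion-free, and $\ad\fr$ is algebraic.
\end{enumerate}
\end{theo}

\begin{ex}
Let $G=\R^2\rtimes\R$, with $t$ acting by $e^{t\alpha}$. If $\alpha=\mathrm{diag}(1,\lambda)$, then $\M_G=\R^{\Q(\lambda)}$. If $\alpha$ is a Jordan block with eigenvalue $1$, then $\M_G=\R_{\exp}$. So structures with different fields of exponents define different classes of Lie groups, and the exponential cannot be removed from \cite{COP}.
\end{ex}

\begin{ex}
Let $H$ be the real Heisenberg group. Let $G$ be the quotient of $H\times\R$ by a lattice of its center $\R^2$ that meets the line $[H,H]$ trivially. Then $[G,G]$ is torsion-free but not closed. So $G$ is abstractly isomorphic to a semialgebraic group, although it has no definable copy.
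\end{ex}

\begin{rem}
It is the center of $G^0$ that matters, as in \cite[Theorems 3.3 and 4.1]{COP}, and not that of $G$, as in the wording of \cite[Theorem 1.4]{COP}. Indeed, extend $\widetilde{\SL}_2(\R)$ by the involution induced by $\mathrm{diag}(1,-1)$. The result has two components, trivial center and trivial radical, but no definable copy.
\end{rem}

\section{Solvable matrix groups}\label{matrix}

In this section $A\le\GL_d(\R)$ is a connected solvable Lie subgroup with hull $\bA=(\bT\times\bD)\ltimes\bU$. The analysis is close to \cite[\S\S3--4]{PPS}; we give it in the form needed later.

By Fact \ref{lie}, $[A,A]=[\bA,\bA]$. This is a connected subgroup of $\bU$, hence semialgebraic, and
\[
\bA/[A,A]=\bT\times\bD\times\bV,\qquad \bV=\bU/[A,A]\cong\R^s .
\]
The group $A$ is the full preimage of its image $A'$ in this quotient. In particular $A$ is normal in $\bA$, so the condition $\bT\subseteq A$ does not depend on the choice of $\bT$. Since $A$ lies in no semialgebraic subgroup of $\bA$ of smaller dimension, it projects onto $\bV$ and onto a dense subgroup of $\bT$.

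\begin{lem}\label{torus}
If the projection $A\to\bT$ has closed image and its kernel has finitely many components, then $\bT\subseteq A$.
\end{lem}

\begin{proof}
The kernel $B$ of $A'\to\bT$ has finitely many components and lies in the vector group $\bD\times\bV$, so it is a linear subspace. Now $A'/B\cong\bT$ is a compact subgroup of $\bT\times(\bD\times\bV)/B$. It is therefore contained in $\bT$, and so equal to it.
\end{proof}

\begin{theo}\label{solvable}
$A$ is $\M$-definable if and only if $\bT\subseteq A$ and either $\M$ defines $\exp$, or $\bU\subseteq A$ and $\Lambda(A)\subseteq\Lambda(\M)$.
\end{theo}

\begin{proof}
If $A$ is definable, Lemma \ref{torus} applies. So we may assume $\bT\subseteq A$. Embedding $\bD$ in $\R_{>0}^d$ by its eigenvalues, we have
\begin{equation}\label{Wtilde}
A'=\bT\times\{(e^x,y):(x,y)\in\widetilde W\},
\end{equation}
where $\widetilde W$ is a subspace of $\R^d\times\R^s$ with projections $W(A)$ and $\R^s$. Note that $\bU\subseteq A$ if and only if $\widetilde W=W(A)\times\R^s$.

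Choose a set $I$ of coordinates onto which $\widetilde W$ projects bijectively, so that $\widetilde W$ is given by equations $\xi_b=\sum_{a\in I}c_{ab}\xi_a$ for $b\notin I$. Each $c=c_{ab}$ gives a homomorphism between two coordinate groups of $\R_{>0}^d\times\R^s$, of one of the forms
\[
t\mapsto t^{c},\qquad t\mapsto e^{ct},\qquad t\mapsto c\log t,\qquad t\mapsto ct .
\]
These maps define $A'$. Conversely, each is obtained from $A'$ by making the other coordinates in $I$ trivial and projecting. So $A$ is definable if and only if all of them are, which is the case when $\M$ defines $\exp$.

If $\M$ does not define $\exp$, they are all definable exactly when the coefficients of the second and third kinds vanish and those of the first kind lie in $\Lambda(\M)$. The former says that $\widetilde W=W(A)\times\R^s$. The latter then says that $W(A)$ has a basis over $\Lambda(\M)$.
\end{proof}

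\section{Extensions of the center}\label{center}

The first lemma adapts the definable cocycle of \cite[Theorem 8.5]{HPP} to groups that need not be connected.

\begin{lem}\label{cocycle}
Let $\pi\colon P\to\overline P$ be a Lie homomorphism onto an $\M$-definable matrix group, with kernel $C$. Suppose that
\begin{itemize}
\item $P$ has a normal connected Lie subgroup $L$ that centralizes $C$ and whose Lie algebra maps isomorphically onto that of $\overline P$;
\item $\iota\colon C_\df\to C$ is an abstract isomorphism from a definable group, under which conjugation by each element of $P$ is definable.
\end{itemize}
Then $\pi$ has a section $s$, continuous on the cells of a definable partition and with $s(1)=1$, such that the bijection $(c,x)\mapsto\iota(c)s(x)$ pulls the group law of $P$ back to a definable one on $C_\df\times\overline P$.
\end{lem}

\begin{proof}
Refine the topology of $P$ by declaring $L$, with its Lie topology, to be open. Since $L$ is normal, this is a group topology. For it, $\pi$ is a covering map and $C$ is discrete.

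Partition $\overline P$ into definable cells, one of which is $\{1\}$. Cells are contractible, so we can choose $s$ continuous on each of them for the refined topology. For cells $\sigma,\sigma',\sigma''$, the map $h(x,y)=s(x)s(y)s(xy)^{-1}\in C$ is continuous on the definable set $\{(x,y)\in\sigma\times\sigma' : xy\in\sigma''\}$. It is therefore constant on each of the finitely many components of this set, which are definable. Also, $s$ maps each cell into one coset of $L$, so the action of $s(x)$ on $C$ depends only on the cell of $x$. The identity
\[
c\,s(x)\cdot c'\,s(y)=c\cdot s(x)c's(x)^{-1}\cdot h(x,y)\cdot s(xy)
\]
now shows that the group law is definable.
\end{proof}

The center is the only place where the difference between Lie and abstract isomorphisms enters the construction.

\begin{lem}\label{model}
Suppose $G$ and $Z$ have finitely many components and $[R,R]$ is torsion-free. Set $C=\ker\Ad$ and $\fv=\fz\cap[\fg,\fr]$. There is an abstract isomorphism $\iota\colon C_\df\to C$ from a semialgebraic group under which the map $\exp\colon\fv\to C$, and conjugation by each element of $G$, are semialgebraic. If $[R,R]$ is closed, $\iota$ can be chosen to be a Lie isomorphism.
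\end{lem}

\begin{proof}
Since $C\cap G^0=Z$, the group $Z^0$ has finite index in $C$. It is enough to prove the lemma with $Z^0$ in place of $C$. Indeed, coset representatives identify $C$ with finitely many copies of $Z^0$, and on these the product and the conjugations are given by the operations of $Z^0$, conjugations by elements of $G$, and finitely many constants.

The finite group $\Omega=G/G^0$ acts on $\fz$, preserving $\fv$ and the discrete subgroup $\Gamma=\ker(\exp|_\fz)$. We identify the torus $\R\Gamma/\Gamma$ with a power $T$ of $\SO_2(\R)$. On it $\Omega$ acts by integer matrices, hence semialgebraically.

We have $\fv\subseteq[\fr,\fr]$. Indeed, a Levi subalgebra $\mathfrak s$ acts completely reducibly on $E=\fr/[\fr,\fr]$, and the image of $\fv$ lies in $[\mathfrak s,E]$ and is killed by $\mathfrak s$, so it is zero.

\medskip

Suppose $[R,R]$ is closed. If $X\in\fv\cap\R\Gamma$, the closure of $\exp(\R X)$ is a torus inside $[R,R]$, so $X=0$. Hence $\R\Gamma$ has an $\Omega$-invariant complement $\mathfrak w\supseteq\fv$ in $\fz$, and $Z^0\cong\mathfrak w\times T$ is the required model.

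\medskip

In general we only know that $\fv\cap\Q\Gamma=0$. Choose decompositions of $\Q[\Omega]$-modules
\[
\fz=\fv\oplus\Q\Gamma\oplus B,\qquad \R\Gamma=\Q\Gamma\oplus B' .
\]
Each irreducible $\Q[\Omega]$-module occurs in the real representation $\fz/\fv\cong\Q\Gamma\oplus B$ with multiplicity $0$ or $2^{\aleph_0}$. As $\Q\Gamma$ has finite dimension, $B\cong\fz/\fv$. Every constituent of $B'$ occurs in $\Q\Gamma$, hence in $\fz/\fv$, so $B\cong B'\oplus\fz/\fv$ as well. We obtain $\Omega$-equivariant abstract isomorphisms
\[
Z^0\cong\fv\times(\Q\Gamma/\Gamma)\times B\cong\fv\times T\times(\fz/\fv),
\]
under which $\exp|_\fv$ is the inclusion of the first factor.
\end{proof}

\section{The general case}\label{general}

The following theorem gives the existence statements in both Theorem \ref{main} and Theorem \ref{pure}.

\begin{theo}\label{construction}
Suppose $G$ and $Z$ have finitely many components, $[R,R]$ is torsion-free, and $\Ad(R)$ is $\M$-definable. Then $G$ is abstractly isomorphic to an $\M$-definable group. If $[R,R]$ is closed, $G$ has an $\M$-definable copy.
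\end{theo}

\begin{proof}
If $\M$ defines $\exp$, let $\fn$ be the set of $X\in\fr$ such that $\ad X$ has real eigenvalues. Otherwise, let $\fn$ be the set of $X\in\fr$ such that $\ad X$ is nilpotent. In both cases $\fn$ is an $\Ad(G)$-invariant ideal containing $\fz$ and $[\fg,\fr]$. By Fact \ref{triangular}, $(\fn,*)$ is an $\M$-definable group and $\exp\colon(\fn,*)\to G$ is a homomorphism. Set $\overline N=\Ad(\exp\fn)$.

\begin{claim}\label{complement}
$\Ad(G)=\overline N\rtimes\overline P$ for an $\M$-definable subgroup $\overline P$ acting completely reducibly on $\fg$.
\end{claim}

\begin{proof}
Let $\bG$ be the Zariski closure of $\Ad(G)$ and $\bR$ the hull of $\Ad(R)$. If $S$ is a Levi subgroup of $G^0$, then $\Ad(S)\bR$ is a connected semialgebraic group containing $\Ad(G^0)$, so it is $\bG^0$. Thus $\bR$ is the radical of $\bG$, and $\bU$ is its unipotent radical.

Take a compact $K\le G$ meeting every component, and write $\bG=\bL\ltimes\bU$ with $\bL$ completely reducible and $\Ad(K)\subseteq\bL$ (Fact \ref{lie}). We may take $\bT\times\bD$ to be the connected center of $\bL^0$. The group $\bS=[\bL^0,\bL^0]$ is semisimple with finite center, so
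\[
\bL^0=\bS\bT\times\bD .
\]
By Fact \ref{lie}(1), $\bS\subseteq\Ad(G^0)$, and comparing dimensions gives $\Ad(G^0)=\bS\Ad(R)$.

By Theorem \ref{solvable}, $\bT\subseteq\Ad(R)$. If $\M$ defines $\exp$, put $\bD_0=1$. Here $\Ad(R)$ is the semidirect product of $\bT$ and $\Ad(R)\cap\bD\bU$, and the latter is connected with Lie algebra $\ad\fn$, so it is $\overline N$. If $\M$ does not define $\exp$, then $\overline N=\bU$ by Theorem \ref{solvable}, and we put $\bD_0=\Ad(R)\cap\bD$. In both cases
\[
\Ad(R)=\bT\bD_0\overline N,\qquad \overline N\subseteq\bD\bU,\qquad \bD_0\cap\overline N=1 .
\]

The group $\bS\bT\bD_0$ is definable and normalized by $\Ad(K)$. Let $\overline P=\Ad(K)\bS\bT\bD_0$, so that $\Ad(G)=\overline P\,\overline N$. The compact group $\Ad(K)\cap\bL^0$ projects trivially to $\bD$, whence $\overline P\cap\bL^0=\bS\bT\times\bD_0$. This subgroup has finite index in $\overline P$ and is normal in $\bL^0$. So $\overline P$ is definable, and completely reducible by the theorems of Clifford and Maschke. Finally, $\overline P\cap\bD\bU=\overline P\cap\bD=\bD_0$, so $\overline P\cap\overline N=1$.
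\end{proof}

Let $P=\Ad^{-1}(\overline P)$, a closed subgroup of $G$, and let $C$, $\fv$, $\iota$ be as in Lemma \ref{model}.

\begin{claim}\label{Pdef}
There are an $\M$-definable group $P_\df$ and an abstract isomorphism $j\colon P_\df\to P$ such that $\Ad\circ j$ and $j^{-1}\circ\exp|_\fv$ are definable.
\end{claim}

\begin{proof}
By complete reducibility, $\fz$ has a $\overline P$-invariant complement $\mathfrak l$ in $\Lie(P)$. Being invariant, $\mathfrak l$ is an ideal of $\Lie(P)$ and generates a normal subgroup $L$ of $P$. The map $\ad$ takes $\mathfrak l$ isomorphically onto $\Lie(\overline P)$, and $L\subseteq G^0$ centralizes $C$. Now apply Lemma \ref{cocycle}, with $j(c,x)=\iota(c)s(x)$.
\end{proof}

The group $G$ acts on $\fn/[\fg,\fr]$ through the finite group $G/G^0$. Choose an invariant complement to the image of $\fz$, and let $\fn_1\subseteq\fn$ be its preimage. This is an $\Ad(G)$-invariant ideal with
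\[
\fn_1+\fz=\fn,\qquad \fn_1\cap\fz=\fv .
\]
The linear action of $P_\df$ on $\fn_1$ through $\Ad\circ j$ is definable and preserves $*$. So we have a definable semidirect product and a homomorphism
\[
\Phi\colon(\fn_1,*)\rtimes P_\df\to G,\qquad \Phi(X,p)=\exp(X)\,j(p).
\]
It is onto by Claim \ref{complement}, since $\Ad(\exp\fn_1)=\overline N$ and $P\supseteq\ker\Ad$.

If $\Phi(X,p)=1$, then $e^{\ad X}\in\overline N\cap\overline P=1$. As $\ad X$ has real eigenvalues, $\ad X=0$, that is, $X\in\fv$. Hence
\[
\ker\Phi=\{(X,j^{-1}(\exp(-X))):X\in\fv\}
\]
is definable, and $G$ is isomorphic to a definable quotient.

If $[R,R]$ is closed, take $\iota$ to be a Lie isomorphism. Then $\Phi$ is a Borel map. A Borel homomorphism of Lie groups is continuous, so $\Phi$ induces a Lie isomorphism on the quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The last sentence of the statement is Theorem \ref{solvable}, so the conditions are sufficient by Theorem \ref{construction}.

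Conversely, let $G$ be $\M$-definable. Then $Z$, $R$ and $\Ad(R)$ are definable, which gives (1), (3) and (4). By Fact \ref{omin}(3), $[R,R]$ lies in a torsion-free definable subgroup of $R$. That subgroup is closed and simply connected, and connected Lie subgroups of simply connected solvable groups are closed \cite[XII.2.2]{Ho}. This gives (2).
\end{proof}

\section{Lie groups as pure groups}\label{abstract}

In this section we prove Theorem \ref{pure}. The implications (c)$\Rightarrow$(b) and (c$'$)$\Rightarrow$(b$'$) follow from Theorems \ref{solvable} and \ref{construction}, while (b)$\Rightarrow$(a) and (b$'$)$\Rightarrow$(a$'$) are clear.

Assume (a). Passing to an ultrapower, we may suppose that $G$ is an elementary subgroup of a group $G^*$ definable in an o-minimal structure. We call a set \emph{$G$-definable} if it is interpretable with parameters in the pure group $G$. Such a set $X$ has an extension $X^*$, which is definable in the o-minimal structure by Fact \ref{omin}(1).

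\subsection{The center and the radical}

\begin{lem}\label{components}
Let $H$ be a Lie group which is $G$-definable as a group. If $H/H^0$ is finite, or finitely generated abelian, then it is finite and $H^0$ is $G$-definable.
\end{lem}

\begin{proof}
Let $h\in H$, and let $B$ be the center of its centralizer. By Fact \ref{omin}(2), some positive power of $h$ has roots of every order in $B^*$, hence in $B$. So the image of $h$ in $H/H^0$ has finite order, and $H/H^0$ is finite, say of order $n$. For $k$ as in Fact \ref{lie}(3), $H^0$ is the set of products of $k$ many $n$-th powers.
\end{proof}

We may therefore replace $G$ by $G^0$, and assume from now on that $G$ is connected. Recall that a discrete central subgroup of a connected Lie group is finitely generated. Let
\[
N=\{g\in R:\Ad(g)\text{ is unipotent}\}.
\]
This is a closed nilpotent normal subgroup, and its Lie algebra contains $[\fg,\fr]$.

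\begin{lem}\label{radical}
The groups $Z$, $R$, $N$ are $G$-definable and have finitely many components. Moreover, $R^*$ is definably connected and $[R,R]$ is torsion-free.
\end{lem}

\begin{proof}
For $Z$, apply Lemma \ref{components}: the group $Z/Z^0$ is discrete and central in $G/Z^0$.

The preimage $\widehat R$ of $\mathcal Z(G/R)$ is the largest solvable normal subgroup of $G$. Let $e$ be its derived length. For $g\in G$, let $X_0$ be the conjugacy class of $g$ and $X_{i+1}=\{[x,y]:x,y\in X_i\}$. Then $X_i$ generates the $i$-th derived subgroup of $\langle X_0\rangle$, so $g\in\widehat R$ if and only if $X_e=\{1\}$. Thus $\widehat R$ is $G$-definable, and so is $R=\widehat R^0$ by Lemma \ref{components}.

For some $k$ and all $n$, every element of $R$ is a product of $k$ many $n$-th powers. The same holds in $R^*$, which is therefore definably connected. By Fact \ref{omin}(3), $[R,R]\subseteq[R^*,R^*]$ is torsion-free.

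For every large enough $c$, the group $N$ is the set of $g\in R$ satisfying
\begin{equation}\label{engel}
[g,[g,\dots[g,x]\dots]]=1\quad\text{for all }x\in R\qquad(c\text{ brackets}).
\end{equation}
Indeed, elements of $N$ satisfy this because $N$ is nilpotent and normal. Conversely, differentiating at $x=1$ gives $(\Ad(g)-1)^c=0$ on $\fr$, and $R$ acts trivially on $\fg/\fr$. Finally, $N/N^0$ is discrete in the connected abelian group $R/N^0$, so Lemma \ref{components} applies.
\end{proof}

\subsection{The eigenvalues}

Let $\chi_1,\dots,\chi_m\colon R\to\C^\times$ be the nontrivial diagonal characters of $\Ad(R)$ in a triangular form, and $\chi=(\chi_1,\dots,\chi_m)$. Then $\ker\chi=N$. Let $k_j$ be a copy of $\R$ if $\chi_j$ is real valued, and a copy of $\C$ otherwise. The next lemma is a variant of Zilber's field theorem.

\begin{lem}\label{fields}
The fields $k_j$ and the maps $\chi_j\colon R\to k_j^\times$ are $G$-definable.
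\end{lem}

\begin{proof}
Let $1=N_0\le\dots\le N_l=N^0$ be the upper central series of $N^0$. Its quotients are $G$-definable connected abelian Lie groups, on which $R$ acts through the abelian group $R/N^0$. Since $R$ acts trivially on $\fg/\Lie(N)$, the character $\chi_j$ occurs in one of these quotients, say $V$. So $\Lie(V)$ has a submodule $k_jX\cong k_j$ on which $R$ acts by $\chi_j$.

The kernel of $\exp\colon\Lie(V)\to V$ is discrete, so it is fixed pointwise by $R$ and meets $k_jX$ trivially. Put $v=\exp X$. For any polynomial $p$ over $\Z$ and $g_1,\dots,g_n\in R$, we get
\[
p(\chi_j(g_1),\dots,\chi_j(g_n))=0\iff p(g_1,\dots,g_n)\cdot v=0\ \text{ in }V,
\]
and the right side is a $G$-definable condition.

The set $\chi_j(R)+\chi_j(R)$ has interior in $k_j$. (If $k_j=\C$, then $\chi_j(R)$ contains a curve $e^{\beta t}$ with $\beta\notin\R$, whose tangent direction varies.) So the elements $\chi_j(g_1)+\chi_j(g_2)-\chi_j(g_3)-\chi_j(g_4)$ form a neighborhood of $0$, and every element of $k_j$ is a quotient of two of them. This presents $k_j$ as a quotient of a $G$-definable subset of $R^8$. Equality, the field operations and the graph of $\chi_j$ are all expressed by polynomial relations as above.
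\end{proof}

\begin{lem}\label{spiral}
Suppose $k_j=\C$ and $k_j^\times$ has a $G$-definable one-dimensional connected Lie subgroup $E$. Then both $\R_{>0}$ and the unit circle $S^1$ are $G$-definable in $k_j$.
\end{lem}

\begin{proof}
If one of these two groups is $G$-definable, so is $\R$, and hence so is the other. It remains to exclude $E=\{e^{\beta t}:t\in\R\}$ with $\beta\notin\R\cup i\R$.

Write $k_j^*=F(\sqrt{-1})$ as in Fact \ref{omin}(4). Its multiplicative group is $F_{>0}\times\SO_2(F)$. Since $E^*$ is torsion-free, so is its projection to $\SO_2(F)$. But $\SO_2(F)$ is one-dimensional, divisible and has torsion, so this projection is trivial. Thus $E^*\subseteq F_{>0}$, and no nonempty sum of elements of $E$ is zero.

On the other hand, $E+E$ contains an open disc. So sums of elements of $E$ cover all points of large modulus in some open sector. The spiral $-E$ contains such a point, a contradiction.
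\end{proof}

The next lemma recovers the real line from a map that is not conformal. Results of this kind go back to Marker \cite{Ma} and Peterzil and Starchenko \cite{PeSt01}; here we argue directly.

\begin{lem}\label{conformal}
Suppose $k_i$ and $k_j$ are copies of $\C$, and $S^1$ is not $G$-definable in $k_j$. Then any $G$-definable finite covering homomorphism $\theta\colon k_i^\times\to k_j^\times$ has the form $z^n$ or $\bar z^{\,n}$ with $n\in\Z$.
\end{lem}

\begin{proof}
We have $\theta(e^{x+iy})=e^{\alpha x+iny}$ with $n\in\Z\setminus\{0\}$ and $\re\alpha\neq0$. Replacing $\theta$ by $z\mapsto\theta(z^{1/n})$, we may assume $n=1$. If $\re\alpha<0$, replace $\theta$ by $1/\theta$ and change the identification of $k_j$ with $\C$ by complex conjugation. So we may also assume $\re\alpha>0$, and we must show that $\alpha=1$.

Setting $\theta(0)=0$ makes $\theta$ a homeomorphism of $\C$, smooth away from $0$, with
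\[
\theta(1+z)=1+pz+q\bar z+o(|z|),\qquad p=\tfrac{\alpha+1}{2},\quad q=\tfrac{\alpha-1}{2},\quad |q|<|p| .
\]
Suppose $q\ne0$, and consider the $G$-definable continuous function
\[
f(z)=\frac{\theta(1+iz)-1}{\theta(1+z)-1}\qquad(z\neq0).
\]
As $z\to\infty$, $f(z)$ tends to $\theta(i)$. As $z\to0$,
\[
f(z)=i\,\frac{p-q\bar z/z}{p+q\bar z/z}+o(1).
\]
So $f$ is bounded, and its set $\Sigma$ of cluster values at $0$ is a nondegenerate circle.

In particular, $f$ is not constant, and it is smooth off a finite set. So its image $Y$ contains a regular arc, and $Y+iY$ is bounded with nonempty interior. A translate $O$ of $Y+iY$ is then a bounded $G$-definable neighborhood of $0$ in $k_j$. The sets $cO$ and $\theta^{-1}(cO)$, for $c\ne0$, are uniformly $G$-definable neighborhood bases at $0$ in $k_j$ and $k_i$. Hence $\Sigma$ is $G$-definable. So is $S^1$, which is its image under a M\"obius map, a contradiction.
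\end{proof}

\begin{proof}[Proof of (a)$\Rightarrow$(c)]
By Lemma \ref{radical}, it remains to show that $\bT\subseteq\Ad(R)$. The connected abelian Lie group $D=\chi(R)\cong R/N$ is a $G$-definable subgroup of a product $\prod_aB_a$ of $G$-definable groups, chosen as follows. A real $k_j$ contributes the factor $\R_{>0}$. A complex $k_j$ contributes the two factors $\R_{>0}$ and $S^1$ if they are $G$-definable, and the single factor $\C^\times$ otherwise. By Lemma \ref{spiral}, no $B_a$ has a proper nontrivial $G$-definable connected Lie subgroup.

Let $I$ be a maximal set of indices such that $D\to\prod_{a\in I}B_a$ is onto. By Lemma \ref{components}, the kernel has finitely many components and a $G$-definable identity component. That component projects trivially to each $B_b$, for otherwise it projects onto $B_b$ and $I$ is not maximal. So the kernel is finite, say of order $n$. Sending $x$ to the $n$-th power of any of its preimages gives a continuous $G$-definable surjective homomorphism
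\[
\Theta\colon\prod_{a\in I}B_a\to D,
\]
with components $\theta_{ab}\colon B_a\to B_b$.

A nontrivial $\theta_{ab}$ is onto, and has finite kernel by Lemma \ref{components}. So $B_a$ and $B_b$ are both $\R_{>0}$, both $S^1$, or both $\C^\times$, and in the last case Lemma \ref{conformal} applies. In every case $\theta_{ab}$ maps positive reals to positive reals, and elements of modulus one to elements of modulus one. Therefore
\[
D=D_h\times D_e,
\]
with $D_h\subseteq\R_{>0}^m$ connected and $D_e\subseteq(S^1)^m$ compact.

The projection $R\to\bT$ factors through $D/D_h\cong D_e$, so its image is compact. Its kernel $\chi^{-1}(D_h)$ has finitely many components, because $N$ does. Lemma \ref{torus} gives $\bT\subseteq\Ad(R)$.
\end{proof}

\subsection{The semialgebraic case}

Let $Q$ be a finite set of positive rationals. We call $x$ a \emph{$Q$-eigenelement} of $t$ if $tx^bt^{-1}=x^a$ for some $a/b\in Q$ in lowest terms.

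\begin{lem}\label{eigen}
Let $H$ be a definably connected solvable semialgebraic group of dimension $r$ over a real closed field, and let $H_1$ be the set of its elements with unipotent adjoint. Suppose $g\in H$ and the eigenvalues of $\Ad_H(g)$ lie in $Q\ni1$. Then there is $t\in gH_1$ such that every element of $H$ is a product of $r$ many $Q$-eigenelements of $t$ from $H_1$ and an element of the centralizer $C_H(t)$.
\end{lem}

\begin{proof}
For each semialgebraic family of groups the statement is first order, so we may work over $\R$. The group $\Ad_H(H)$ equals its hull, so it contains the unipotent part of $\Ad_H(g)$. Choose $t\in gH_1$ such that $\Ad_H(t)$ is the semisimple part.

Then $\fh=[\fh,\fh]+\ker(\Ad_H(t)-1)$, so $H=[H,H]\,C_H(t)$. The nilpotent algebra $[\fh,\fh]$ has a basis $X_1,\dots,X_s$ of eigenvectors adapted to its lower central series. Hence $[H,H]=\exp(\R X_1)\cdots\exp(\R X_s)$, and each factor consists of $Q$-eigenelements in $H_1$.
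\end{proof}

\begin{proof}[Proof of (a$'$)$\Rightarrow$(c$'$)]
We may now take $G^*$ semialgebraic over a real closed field $F$. We keep the notation of the previous proof. By Theorem \ref{solvable}, it is enough to establish the next two claims.

\begin{claim}\label{rational}
The subspace $\log D_h$ of $\R^m$ is spanned by integer vectors, so $\Lambda_G=\Q$.
\end{claim}

\begin{proof}
It suffices to show that each $\theta_{ab}$ acts on positive reals by a rational power. For factors $\C^\times$ this is Lemma \ref{conformal}. If $B_a$ and $B_b$ are both $\R_{>0}$, they are the positive cones of $G$-definable real closed fields. By Fact \ref{omin}, $\theta_{ab}^*$ is identified with a semialgebraic endomorphism of $F_{>0}$, which is a rational power. So $\theta_{ab}(2)^n=2^{n'}$ for some integers $n>0$ and $n'$. This equation also holds in $G$, where $\theta_{ab}$ is a real power.
\end{proof}

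\begin{claim}
$\bU\subseteq\Ad(R)$.
\end{claim}

\begin{proof}
Let $w\in\Z^m\cap\log D_h$, and choose $g\in R$ with $\chi_j(g)=2^{w_j}$ for all $j$. Set $Q=\{1,2^{w_1},\dots,2^{w_m}\}$. The operator $\prod_{a/b\in Q}(bg-a)^{\dim G}$ kills every quotient of the series $N_0\le\dots\le N_l\le R$. The same is then true in $R^*$, so the eigenvalues of $g$ on $\Lie(R^*)$ lie in $Q$.

Apply Lemma \ref{eigen} to $H=R^*$. The set $H_1$ is a nilpotent normal subgroup, so $H_1\subseteq N^*$ by \eqref{engel}. Transferring back to $G$, we find $t\in gN$ such that $R$ is generated by $C_R(t)$ and the $Q$-eigenelements of $t$ in $N$.

Let $\fr_t$ be the sum of the eigenspaces of $\Ad(t)$ in $\fr$. It is a subalgebra, and the corresponding connected subgroup $R_t$ is normalized by $C_R(t)$ and contains $C_R(t)^0$. Let $x\in N$ satisfy $tx^bt^{-1}=x^a$ with $a\neq b$. The unipotent group $\Ad(N)$ has finitely many components, so it is connected, and $\Ad(x)=e^{\ad X}$ with $X\in\Lie(N)$. Then $b\Ad(t)X-aX\in\fz$. After adding an element of $\fz$ to $X$, we may assume $\Ad(t)X=\frac abX$. So $x\in R_t\,(Z\cap R)$. Eigenelements with $a=b$ lie in $C_R(t)$. It follows that $R=R_t\,C_R(t)$. Thus $R_t$ has countable index in $R$, and $\fr_t=\fr$.

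The unipotent part of $\Ad(t)$ on $\fg$ is therefore $e^\partial$, where $\partial\colon\fg\to\fr$ is a derivation vanishing on $\fr$. Such a derivation takes values in the center of $\fr$, and is a $1$-cocycle of $\fg/\fr$. By Whitehead's lemma, $\partial\in\ad\fr$. Hence the semisimple part of $\Ad(t)$ lies in $\Ad(R)$. Its eigenvalues are positive, so its image in $\bT\times\bD\times\bV$ lies in $\bD$.

By Claim \ref{rational}, as $w$ varies the logarithms of these images span $W(\Ad(R))\times0$ inside the space $\widetilde W$ of \eqref{Wtilde}. So $\widetilde W$ is a product, that is, $\bU\subseteq\Ad(R)$.
\end{proof}

This completes the proof of Theorem \ref{pure}.
\end{proof}

\section{Further comments}

Theorem \ref{pure} treats the two extremes, the real field and arbitrary o-minimal structures. One might expect the same statement for every $\M$, namely that the converse of the first part of Theorem \ref{construction} holds. This is false. The counterexample uses the automorphisms of the dual numbers induced by derivations, which are familiar from the work of Borel and Tits \cite{BT}.

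\begin{ex}\label{derivation}
By \cite[Theorem 1.1]{Ki}, for every real $\lambda$ outside the countable set of exponentially algebraic numbers there is a derivation $\partial$ of $\R$ with $\partial\lambda=1$ and $\partial e^t=e^t\partial t$ for all $t$. Let $\epsilon^2=0$. For $c\in\{0,1\}$, put $G_c=\R[\epsilon]^2\rtimes\Delta_c$, where
\[
\Delta_c=\big\{\big(e^t(1+\epsilon u),\ e^{\lambda t}(1+\epsilon(\lambda u+ct))\big):t,u\in\R\big\}
\]
acts by multiplication. The ring automorphism $a+\epsilon b\mapsto a+\epsilon(b+\partial a)$ sends the element of $\Delta_0$ with parameters $(t,u)$ to the element of $\Delta_1$ with parameters $(t,u+\partial t)$. So $G_0$ and $G_1$ are abstractly isomorphic.

The group $G_0$ is definable in $\R^{\Q(\lambda)}$. On the other hand, $\Ad(G_1)$ restricts to $\Delta_1$ on the ideal $\R[\epsilon]^2$, and $\Delta_1$ defines the logarithm. So $\M_{G_1}=\R_{\exp}$, and $\M_G$ is not an invariant of the abstract group $G$.
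\end{ex}

We do not know which Lie groups are abstractly isomorphic to a group definable in $\R^\Lambda$ when $\Lambda\neq\Q$. The example suggests that the answer involves transcendence properties of the exponents.

\medskip

The passage to disconnected groups in \cite{COP} goes through the definability of all Lie automorphisms of $G^0$ in a suitable copy. This is too much to ask in general, as the automorphism $(x,z)\mapsto(x,e^{ix}z)$ of $\R\times S^1$ shows (see \cite{On}). Our construction does not use it: it needs only linear automorphisms of $\fn$ and the action of a finite group on $Z^0$.

\medskip

Finally, some assumption on the components is needed in Theorem \ref{pure}. The discrete group $\Q$ is elementarily equivalent to $(\R,+)$, but no countably infinite group is definable in $\R_{\exp}$.

\end{document}
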